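\documentclass[leqno, a4paper, 12pt]{article}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\bC{{\mathbb C}}
\newcommand\bP{{\mathbb P}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cC{{\mathcal C}}
\newcommand\hC{{\widehat{\mathcal C}}}
\newcommand\cH{{\mathcal H}}
\newcommand\cO{{\mathcal O}}
\newcommand\cX{{\mathcal X}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fl{\mathfrak{l}}
\newcommand\tG{\widetilde{G}}
\newcommand\tg{\widetilde{\mathfrak{g}}}
\newcommand\eps{\varepsilon}
\newcommand\SO{{\rm SO}}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\im{im}
\DeclareMathOperator\rk{rk}

\title{Rigidity of the wonderful compactifications\\ of orthogonal groups}
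\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the wonderful compactification of the adjoint group ${\rm PSO}_n$, $n\ge 9$, is rigid under all smooth projective deformations. The special fiber is not assumed to be Fano. This confirms an expectation of Fu and Li in types ${\rm B}_r$ $(r\ge4)$ and ${\rm D}_r$ $(r\ge5)$, and yields rigid Fano manifolds of arbitrarily large Picard number.
\end{abstract}

\section{Introduction}

Let $X$ be a smooth complex projective variety. A \emph{specialization} of $X$ is the central fiber $X_0$ of a smooth projective family over a disc whose other fibers are isomorphic to $X$. We say that $X$ is \emph{rigid} if, in any smooth projective family over a connected base, all fibers are isomorphic to $X$ as soon as one of them is. When $H^1(X,T_X)=0$, this means that every specialization of $X$ is isomorphic to $X$.

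\medskip

Using minimal rational curves, Hwang and Mok proved that rational homogeneous spaces of Picard number $1$ are rigid \cite{Hw,HM}, apart from $B_3/P_2$, which has a non-trivial specialization \cite{PP}. In higher Picard number, rigidity already fails for $\bP^1\times\bP^1$, and one usually requires $X_0$ to be Fano, as in \cite{WW}.

The wonderful compactification of an adjoint semisimple group is a Fano manifold whose Picard number is the rank of the group. It satisfies $H^1(X,T_X)=0$ by a result of Bien and Brion \cite[Proposition 4.2]{BB}. Its minimal rational curves were determined by Brion and Fu \cite{BF}. Brion, Kim and Perrin \cite{BKP} extended this description to complete symmetric varieties, with a view to rigidity in higher Picard number. Fu and Li \cite{FL} proved that wonderful group compactifications have no non-trivial \emph{Fano} specialization. They expect rigidity to hold without this assumption, but point out that it is crucial to their method. We remove it for the orthogonal groups.

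\begin{theorem}[Theorem \ref{thm:end}]\label{thm:main}
For every $n\ge9$, the wonderful compactification of ${\rm PSO}_n$ is rigid.
\end{theorem}

\begin{corollary}
For every $r\ge4$ there is a rigid Fano manifold of Picard number $r$.
\end{corollary}

We make no claim about the other simple groups; in particular types ${\rm A}$, ${\rm C}$, ${\rm B}_3$ and ${\rm D}_4$ are not covered by our proof.

\medskip

If $X_0$ is not Fano, its cones of curves and divisors may differ from those of $X$, and its minimal rational tangents need not span the tangent space. We replace the usual alternative between a symmetric and a flat structure (see \cite{KP,FL,CFL,HL}) by the following one, where $\fg=\mathfrak{so}_n$.

\begin{proposition}[Propositions \ref{prop:large} and \ref{prop:dev}]
Either $X_0\simeq X$, or there is a morphism $f:\fg\to X_0$ such that every rational curve of $X$ through the identity, with tangent vector $\xi$, has $z\mapsto f(z\xi)$ as a limit after rescaling.
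\end{proposition}

The morphism $f$ may have fibers of large dimension. To exclude it, we use two distinct rational curves on $X$ with the same class $\tau$ and the same tangent vector. They have the same limit, which contradicts the smoothness of the space of free curves, \emph{provided that this limit still has class $\tau$}. The main difficulty is to rule out a change of class. For $n\le13$ a dimension count suffices. In general the polarization of $X_0$ is arbitrary, and families of much larger dimension may have smaller degree than $\tau$. We first show that $f$ contracts no line tangent to those families (Proposition \ref{prop:tame}), by arguments on secants and tangents in the spirit of \cite{Zak}. A change of class is then governed by an endomorphism of $\fg$, which we eliminate by studying the $2$-jet of $f$ (Proposition \ref{prop:tau}).

\section{Rational curves and specializations}

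In this section we describe the rational curves of small class on the wonderful compactification, and their limits.

\subsection{Notation}\label{subsec:not}

Let $W$ be a non-degenerate quadratic space of dimension $n\ge9$ and $r=\lfloor n/2\rfloor$. Let $G$ be the adjoint group of $\fg=\mathfrak{so}(W)=\Lambda^2W$, with Killing form $(\,,)$ and simple roots $\alpha_j$ numbered as in Bourbaki. Let $X$ be the wonderful compactification of $G$, with boundary $D=D_1+\dots+D_r$. We use the following facts (see \cite{DP}, \cite[Section 3]{BF}, \cite[Section 4]{BKP}).

The group $H_2(X,\bZ)$ is the coroot lattice, consisting of the vectors of $\bZ^r$ with even sum. The class of $D_j$ is $\alpha_j$, and that of $-K_X$ is $2\rho+\sum\alpha_j$. An ample class is positive on the simple coroots, and is a positive rational combination of the $D_j$. Near each of its boundary points, a curve meeting $G$ can be written $k_1(z)z^\mu k_2(z)$ with $k_i$ regular and $\mu$ a dominant coweight; its class is the sum of these local types $\mu$.

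Set
\[ \beta_j=(1^{2j},0,\dots,0),\quad \gamma=\beta_1,\quad \eps=(2,0,\dots,0),\quad \tau=(2,1,1,0,\dots,0). \]
If $n=4j$, then $\beta_j$ stands for either of $(1^{2j-1},\pm1)$. We say that $\eps$ and the $\beta_j$ have \emph{level two}, this being their value on the highest root. For the dominance order, $\gamma$ is the smallest non-zero dominant class, $\beta_1<\beta_2<\cdots$, and $\eps<\tau<2\gamma$. A non-zero dominant class either has level two or is $\ge\tau$.

Let $\hC\subset\fg$ be the minimal nilpotent orbit. Its elements, the \emph{minimal vectors}, are the $m=v\wedge v'$ with $U=\langle v,v'\rangle$ an isotropic plane. We have $\dim\hC=2n-6$ and $\cC=\bP(\hC)={\rm OG}(2,n)$. An $\mathfrak{sl}_2$-triple $(m,h,m^-)$ gives a grading $\fg=\bigoplus_{|i|\le2}\fg(i)$ with $\fg(2)=\bC m$ and $\fg(0)=\bC h\oplus\fl$, where $\fl$ is semisimple and has no invariants in $\fg(\pm1)$. Set
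\[ P_m=\fg(1)\oplus\fg(2)=U\wedge U^\perp,\qquad T_m=T_m\hC=\bC h\oplus P_m. \]
The linear automorphisms of $\hC$ form the group $\tG=\bC^*\times{\rm Aut}(\fg)$, with Lie algebra $\tg=\bC\oplus\ad\fg$. An element of $\tG$ fixing $T_m$ pointwise is trivial: its scalar part is $1$ because $[h,m]=2m$, and an automorphism fixing $h$ and $\fg(1)$ also fixes $\fg(-1)$.

Let $\Omega=\bigcup_mP_m$ be the image of $T^*\cC$ in $\fg$. It is the closure of the nilpotent orbit of Jordan type $(3,3,1,\dots,1)$, so
\[ \Omega=\{\xi \mid \xi^3=0,\ \rk\xi\le4\},\qquad \dim\Omega=4n-14 .\]
A general $\eta\in P_m$ has $2h$ as a neutral element modulo $P_m$, whence $T_m\subset T_\eta\Omega$. The only quadric containing $\Omega$ is the Killing form: the other three irreducible summands of $S^2\fg^*$ are the Cartan square, $\xi\wedge\xi$ and the traceless part of $\xi^2$, and none vanishes on $\Omega$.

The \emph{length} of a square-zero $\xi\in\fg$ is $\frac12\rk\xi$. If $V=\im\xi$, then $V$ is isotropic and $V\wedge V^\perp\subset[\fg,\xi]$.

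\subsection{Curves of small class}\label{subsec:small}

To each class $\beta$ of level two we attach an irreducible closed cone $Z_\beta\subset\fg$.
\begin{itemize}
\item $Z_\eps$ consists of the matrices of rank $\le2$, and has dimension $2n-3$.
\item If $n\ne4j,4j+2$, then $Z_{\beta_j}$ consists of the square-zero vectors of length $\le j$, and has dimension $2j(n-2j-1)$.
\item Otherwise $\beta_j$ is called a \emph{spin class}. It equals $\mu-w_0\mu$ with $\mu=\frac12(1^{r-1},\pm1)$, and $Z_{\beta_j}$ is the closure of $\bC^*G\cdot\mu$. It has dimension $r(r-1)+1$. Its elements have scalar square, and its nilpotent elements are the conjugates of $\Lambda^2U$, for $U$ an eigenspace of $\mu$.
\end{itemize}
Let $Z_\beta^0$ be the union of the $G$-orbits of maximal dimension in $Z_\beta$.

Call a map $u:\bP^1\to X$ with $u(0)\in G$ \emph{centered} if the sum of $1/z$ over the divisor $u^*D$ is zero. This condition defines a slice for the reparametrizations $z\mapsto z/(1+cz)$.

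\begin{lemma}\label{lem:two}
The centered maps of class $\beta$ with $u(0)=1$ are the maps
\[ u_\xi(z)=\exp\Big(\xi\int_0^z\frac{ds}{1-q(\xi)s^2}\Big),\qquad\xi\in Z^0_\beta, \]
where $q$ is a multiple of the Killing form depending on $\beta$.
\end{lemma}

\begin{proof}
At a boundary point of type $\mu$, the order of the pole of $u^{-1}du$ is at most the value of $\mu$ on the highest root. So this form has at most two poles, counted with multiplicity, and equals $\xi\omega$ for a scalar form $\omega$. If $\omega$ has a double pole, then $u=\exp(z\xi)$ with $\xi$ nilpotent, and the class of $u$ is the Jacobson--Morozov cocharacter of $\xi$. Otherwise $u$ is a conjugate of $z\mapsto\mu\big(\frac{2+cz}{2-cz}\big)$ with $\mu$ minuscule, and has class $\mu-w_0\mu$. We normalize $q$ by $q(\mu)=1/4$.
\end{proof}

\begin{lemma}\label{lem:lin}
A linear subspace of $\fg$ whose elements have scalar square has dimension $\le\binom r2+1$. If its elements have square zero and length $\le2$, it has dimension $\le n$. A linear subspace of $Z_\eps$ of dimension $\ge4$ lies in $a\wedge W$ for a unique line $\bC a$.
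\end{lemma}

\begin{proof}
The last assertion is classical. For the others we may assume, by Borel's fixed point theorem, that the subspace is stable under a Borel subgroup. It contains no coroot, hence no negative root vector, and it meets the Cartan subalgebra in at most a line. Its root vectors span a square-zero space, so up to $e_r\mapsto-e_r$ their roots are of the form $e_a+e_b$. In the second case $e_3+e_6$ does not occur, since $e_1+e_4$ and $e_2+e_5$ would occur too. This leaves at most $2r$ roots.
\end{proof}

Finally, let $m_1,m_2$ be the simple root vectors of $\mathfrak{sl}_3\subset\mathfrak{so}_6\subset\fg$, and set
\[ u_+(z)=\exp(zm_1)\exp(zm_2),\qquad u_-(z)=u_+(-z)^{-1}. \]
These two distinct curves have the same tangent vector $m_1+m_2$, which lies in the open orbit of $\Omega$. They meet $D$ only at $z=\infty$, with types conjugate to $\pm(2,-1,-1,0,\dots)$, so both have class $\tau$. This double covering of a nilpotent orbit appears in the work of Achar and Henderson \cite{AH}.

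\subsection{Specializations}\label{subsec:spec}

Let $K$ be the field of Puiseux series, $|\cdot|$ its absolute value and $\cO$ its valuation ring; a bar denotes reduction. By the theory of Hilbert schemes, any specialization $X_0$ of $X$ is the special fiber of a smooth projective $\cO$-scheme $\cX$ with $\cX_K=X_K$. All objects of finite presentation below descend to some $\bC[[t^{1/e}]]$, where we may apply results on noetherian schemes. We identify the (co)homology of $X_0$ with that of $X$. Fix an ample class $L$ on $\cX$; the \emph{degree} of a class $\beta$ is $L\beta$.

Let $\cX^0$ be the complement of the closure of $D$ in $\cX$. Since this closure supports an ample divisor, $\cX^0={\rm Spec}\,R$ is affine. Let $X_0^0$ be its special fiber. A curve meeting $X^0_0$ has dominant class. Hence:
\begin{itemize}
\item its degree is at least $L\gamma$, and it has level two if its degree is $<L\tau$.
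\end{itemize}
We also use the following consequence of the existence of stable limits.
\begin{itemize}
\item If maps $\bP^1\to\cX$ of class $\beta$ converge near $z=0$, then the limit has degree $\le L\beta$. In case of equality, they converge as morphisms and the limit has class $\beta$.
\end{itemize}

Choose a dense open subset of $X_0^0$ such that all rational curves of degree $\le2L\gamma$ meeting it are free \cite[II.3.11]{Ko}. A section $x\in\cX(\cO)$ is \emph{good} if $\bar x$ lies in this subset. For $x$ good and $L\beta\le 2L\gamma$, the scheme $\cH^\beta_x$ of centered maps of class $\beta$ sending $0$ to $x$ is smooth over $\cO$, of relative dimension $-K_X\cdot\beta-1$.

\begin{lemma}\label{lem:min}
There is a ${\mathbb G}_m$-equivariant isomorphism $\cH^\gamma_x\simeq\hC_\cO$.
\end{lemma}

\begin{proof}
A stable map of class $\gamma$ through $\bar x$ has only one non-constant component, which is birational onto its image. So $\cH_x^\gamma/{\mathbb G}_m$ is smooth and projective over $\cO$. Its generic fiber is $\cC_K$, by Lemma \ref{lem:two}. Since $\cC$ is rigid \cite{Hw,HM} (see \cite[Theorem 1.1]{FL}) and $H^1(\cC,T_\cC)=0$, this family is $\cC_\cO$. A ${\mathbb G}_m$-torsor over $\cC_\cO$ is determined by its generic fiber.
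\end{proof}

\section{Frames and the developing map}

In this section we transport the isomorphism of Lemma \ref{lem:min} along minimal rational curves, an idea which goes back to Mok \cite{Mok}, and deduce the alternative stated in the introduction.

\subsection{Transport of frames}

The group $G\times G$ acts on $X$. For $\xi\in\fg$ set $e(\xi)=(\exp\frac\xi2,\exp\frac{-\xi}2)$, so that $e(\xi)\cdot1=\exp\xi$.

\begin{definition}
A \emph{frame} at a good section $x$ is a pair $(g,\varpi)\in(G\times G)(K)\times K^*$ such that $m\mapsto\big(z\mapsto g\cdot\exp(\varpi zm)\big)$ extends to an isomorphism $\hC_\cO\to\cH^\gamma_x$.
\end{definition}

Frames exist by Lemma \ref{lem:min}, because $\tG(K)=K^*\cdot G(K)\cdot\tG(\bC)$.

\begin{proposition}\label{prop:transport}
Let $(g,\varpi)$ be a frame at $x$, let $m\in\hC$ and $|c|\le|\varpi|$. If the section $y=g\cdot\exp(cm)$ is good, then $(g\,e(cm),\varpi)$ is a frame at $y$.
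\end{proposition}

\begin{proof}
Let $u:\bP^1_\cO\to\cX$ extend $z\mapsto g\cdot\exp(\varpi zm)$, and let $b=c/\varpi$. The pair $(g\,e(cm),\varpi)$ identifies $\hC_K$ with the generic fiber of $\cH_y^\gamma$. This identification differs from that of a frame by some $k\in\tG(K)$, and we must show that $k\in\tG(\cO)$. Since $z\mapsto u(b+z)$ is an $\cO$-point of $\cH^\gamma_y$, we may assume that $km=m$.

Every $\dot m\in T_m$ satisfies $m\dot m+\dot mm=0$. Hence the variation of $u$ in $\cH^\gamma_x$ in the direction $\dot m$ is the vector field $z\,\theta_{\dot m}(z)$, where
\[ \theta_{\dot m}(z)=\varpi\,\big(g\,e(\varpi zm)\big)_*\dot m . \]
Likewise, its variation in $\cH_y^\gamma$ is $(z-b)\,\theta_{\dot m}(z)$. Multiplication by $(z-b)/z$ is an isomorphism over $\cO$ between the sections of $u^*T_{\cX/\cO}$ vanishing at $0$ and those vanishing at $b$. So one variation is integral if and only if the other is. That is, $k$ preserves the lattice $T_m\otimes\cO$. The stabilizer of $m$ in $\tG$ is a closed subgroup of ${\rm GL}(T_m)$, whence $k\in\tG(\cO)$.
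\end{proof}

\begin{corollary}\label{cor:chain}
If $|c|\le|\varpi|$, then for general $(m_1,\dots,m_k)\in\hC^k$ the pair $(g\,e(cm_1)\cdots e(cm_k),\varpi)$ is a frame at a good section.
\end{corollary}

\begin{proof}
By induction on $k$, the point $g\,e(cm_1)\cdots e(cm_k)\cdot1$ lies in $\cX^0(\cO)$ for general $m_i$, hence for all $m_i\in\hC\cup\{0\}$. Its reduction depends polynomially on the $m_i$ and equals $\bar x$ when they vanish. So the point is good for general $m_i$, and Proposition \ref{prop:transport} applies.
\end{proof}

\subsection{Frames of large scale}

\begin{proposition}\label{prop:large}
If every frame satisfies $|\varpi|\ge1$, then $X_0\simeq X$.
\end{proposition}

\begin{proof}
Let $(g,\varpi)$ be a frame at $x$. The points $e(m_1)\cdots e(m_k)\cdot1$ are dense in $G$ for $k$ large. By Corollary \ref{cor:chain} with $c=1$, we get $g^*R\subset\cO[G]$. So $g$ induces a morphism $j_x:G\to X_0^0$.

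Write $\varphi\in R$ as the sum of its isotypic components $\varphi_\lambda\in K[G]$. Each $g^*\varphi_\lambda$ lies in $\cO[G]$. Thus $\varphi_\lambda(x)\in\cO$ for all good $x$, and so $\varphi_\lambda\in R$. Therefore $\bC[X_0^0]$ is the direct sum of components $\bar R_\lambda$ with $\bar R_0=\bC$, and each $j_x^*$ respects this decomposition. It follows that \emph{a regular function on $X_0^0$ which is constant on $j_x(G)$ for general $\bar x$ is constant}.

The closure $F_x$ of $j_x(G)$ is swept out by general chains of curves of class $\gamma$ starting at $\bar x$. These subvarieties form a constructible family, and $F_y=F_x$ for general $\bar y\in F_x$. Suppose that $F_x\ne X_0$ for general $\bar x$. Then $\bar x\mapsto F_x$ is a non-constant rational map to a Chow variety. So there is a non-constant rational function which is constant along general curves of class $\gamma$. These curves avoid its indeterminacy locus \cite[II.3.7]{Ko}, hence a fixed general fiber $P$. The limits of the $D_j$ generate ${\rm Pic}(X_0)\otimes{\mathbb Q}$, so a multiple of $P\cap X_0^0$ is the divisor of a regular function. This function has no zero on a general curve $\bP^1\setminus\{\infty\}$ of class $\gamma$, so it is constant there. Then it is constant on the $F_x$, a contradiction.

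Thus some $j_x$ is dominant, which gives $g^*R=\cO[G]$. Now $g:X_\cO\dashrightarrow\cX$ is an isomorphism in codimension $1$ and $L$ is ample on both sides. So $g$ is an isomorphism.
\end{proof}

\subsection{Frames of small scale}

From now on we assume that some frame satisfies $|\varpi|<1$; our goal is a contradiction. After translation, this frame is $(1,\varpi)$.

\begin{proposition}\label{prop:dev}
There is a morphism $f:\fg\to X_0^0$ with the following properties.
\begin{enumerate}
\item Let $u\in G(\cO[[z]])$ with $u(0)=1$, and let $\xi$ be the reduction of $u'(0)$. Then $u(\varpi z)$ is an arc in $\cX^0$, with reduction $w_\xi(z):=f(z\xi)$.
\item For $y$ in a dense open subset of $\fg$, the morphism $f(y+\cdot)$ is obtained in the same way from a frame at another good section.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\varphi\in R$ be non-zero. The coefficients of the series $\varphi(\exp\varpi\xi)$ tend to zero. Divide it by a coefficient $a$ of maximal absolute value; the reduction is a non-zero polynomial $P(\xi)$. By the Campbell--Hausdorff formula, $a^{-1}\varphi(e(\varpi m_1)\cdots e(\varpi m_k)\cdot1)$ reduces to $P(m_1+\dots+m_k)$, which is non-zero for $k$ large. So $|a|\le1$ by Corollary \ref{cor:chain}. We define $f^*\bar\varphi$ to be the reduction of $\varphi(\exp\varpi\xi)$. Then (1) follows by writing $u=\exp(\xi_1z+\xi_2z^2+\cdots)$. For (2), take $y=m_1+\dots+m_k$ in Corollary \ref{cor:chain}.
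\end{proof}

By (2), we may assume that the origin of $\fg$ is \emph{generic}: the map $f$ is the translate, by a generic point, of a map defined over a countable algebraically closed field $k_0$. Embed $X^0_0$ in an affine space, and let $f_1$ and $f_2$ be the differential and the Hessian of $f$ at $0$. Set
\[ N=\ker f_1,\qquad N_1=\{\nu\in\fg\mid f(\cdot+\nu)=f\}^0\subset N . \]
The linear subspace $N_1$ is defined over $k_0$. Since $m\mapsto w_m$ is an isomorphism from $\hC$ onto the special fiber of $\cH_x^\gamma$, we have
\begin{equation}\label{eq:imm}
\dot m\in T_m\ \text{ and }\ df_{zm}(\dot m)=0\text{ for all }z\quad\Longrightarrow\quad\dot m=0 .
\end{equation}

\begin{lemma}\label{lem:A}
There is a linear map $A:N\to\tg$ such that $df_\eta(\nu)=df_\eta(A(\nu)\eta)$ for all $\nu\in N$ and $\eta\in\fg$. In particular $f_2(\nu,\eta)=f_1(A(\nu)\eta)$ and $\ker A\subset N_1$.
\end{lemma}

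\begin{proof}
Let $y,y'$ be near $0$ with $f(y)=f(y')$. The maps $f(y+zm)$ and $f(y'+zm)$ parametrize the same space of curves. So there is a unique $k\in\tG$ with $f(y+m)=f(y'+km)$ for all $m\in\hC$. For $m$ small, let $k'$ be the corresponding element for the pair $(y+m,y'+km)$. Then $k'm=km$. Differentiating both identities in a direction $\dot m\in T_m$ shows that $df$ kills $k'\dot m-k\dot m$ along the line $y'+\bC km$. By \eqref{eq:imm}, $k'$ and $k$ agree on $T_m$, so they are equal. By induction, $f(y+\eta)=f(y'+k\eta)$ for all $\eta\in\fg$. Now take $y'=0$ and differentiate in $y$ along the fiber of $f$, which is smooth at $0$ with tangent space $N$.
\end{proof}

\section{Contracted vectors}

In this section we prove that $f$ contracts no line of $Z_\beta$, for the classes $\beta_j$ of degree less than $L\tau$.

\subsection{Sharp vectors and tame classes}

The \emph{class} and \emph{degree} of $\xi\in\fg$ are those of the curve $w_\xi$. Say that $\xi\neq0$ is \emph{contracted} if $w_\xi$ is constant. The map $\Phi:\xi\mapsto w_\xi$ is given by homogeneous polynomials, so it is finite on any closed cone without contracted vectors.

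\begin{lemma}\label{lem:newton}
Let $Y\subset\fg$ be a closed cone whose vectors have degree $<2L\gamma$.
\begin{enumerate}
\item If $Y$ is a linear space and $\nu\in Y$ is contracted, then $f(\eta+c\nu)=f(\eta)$ for all $\eta\in Y$ and $c\in\bC$.
\item If $Y$ contains no contracted vector, then $f|_Y$ is quasi-finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $f(z_1\eta+z_2\nu)=f(0)+\sum c_{ij}z_1^iz_2^j$, where $i\ge1$ in every term. If some term has $j>0$, then the minimum $s$ of $i/(i+j)$ lies in $(0,1)$. As $c\to0$, the curves $w_{\nu+c\eta}(c^{-s}z)$ converge to $f(0)+\sum_{i/(i+j)=s}c_{ij}z^{i+j}$. All these exponents are divisible by the denominator of $s$. So the limit is a multiple cover, of degree $\ge2L\gamma$, which is impossible.

(2) Otherwise, let $\eta$ tend to infinity in a fiber of $f|_Y$, in a direction $\eta_\infty$. Consider the stable limit of $w_\eta$ with the marked points $0$ and $1$. One of its components is $w_{\eta_\infty}$. The marked point $1$ lies beyond the point $z=\infty$ of this component, which maps to the boundary. As the marked point maps to $X_0^0$, a second non-constant component meets $X_0^0$. The degree is then $\ge2L\gamma$, a contradiction.
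\end{proof}

\begin{corollary}\label{cor:omega}
The vectors of $\Omega$ have degree $\le L\tau$, and none is contracted. For general $\eta\in\Omega$ we have $N\cap T_\eta\Omega=0$. In particular, no non-zero element of $\tg$ maps $\fg$ into $N$.
\end{corollary}

\begin{proof}
The conjugates of $u_+$ give the bound on degrees. If $\nu\in P_m$ is contracted, then Lemma \ref{lem:newton}(1) gives $df_{zm}(\nu)=0$, contrary to \eqref{eq:imm}. By Lemma \ref{lem:newton}(2), the differential of $f$ is injective on some $T_\eta\Omega$ at some point of $\fg$. As the origin is generic, this holds at $0$ for general $\eta$. Finally, $\tg\eta\subset T_\eta\Omega$.
\end{proof}

Let $\beta$ be a class of level two with $L\beta<L\tau$. By Proposition \ref{prop:dev}(1), the vectors of $Z_\beta$ have degree $\le L\beta$. Call $\xi\in Z_\beta$ \emph{sharp} if it has class $\beta$; this is an open condition. Call $\beta$ \emph{tame} if $Z_\beta$ contains no contracted vector. By Corollary \ref{cor:omega}, $\beta_1$ is tame, and no square-zero vector of length $\le2$ is contracted.

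Let $\zeta:(\cH^\beta_x)_K\to(Z_\beta)_K$ be the map defined by $u_\xi(\varpi z)\mapsto\xi$. We record:
\begin{equation}\label{eq:lead}
\begin{minipage}{0.86\textwidth}
If an $\cO$-point of $\cH_x^\beta$ has $\zeta=s\zeta_1$, with $|s|>1$ and $\zeta_1$ primitive, then $\bar\zeta_1$ is contracted.
\end{minipage}
\end{equation}
Indeed, replacing $z$ with $z/s$ makes the reduction constant.

\begin{lemma}\label{lem:tame}
Assume that $\beta$ is tame.
\begin{enumerate}
\item The map $\Phi$ is an injective immersion on the set of sharp vectors of $Z_\beta$, and every centered curve of class $\beta$ through $\bar x$ lies in its image.
\item Let $Y$ be an irreducible closed cone whose general vector has class $\beta$. There is a homogeneous morphism $\psi$ of degree $1$, from the normalization of $Y$ to $Z_\beta$, with $\Phi\psi=\Phi$. It is the restriction of a linear map if $Y$ is normal, or if $Y=\Omega$.
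\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:lead}, $\zeta$ extends to a morphism over $\cO$. Its reduction $\bar\zeta$ is inverse to $\Phi$.

(2) The rational map $\psi=\bar\zeta\circ\Phi$ is locally bounded, as $\Phi$ is finite on $Z_\beta$. For $Y=\Omega$, use that the functions of degree $1$ on $T^*\cC$ form the space $H^0(\cC,T_\cC)=\fg$.
\end{proof}

Let $j_0\in\{2,3,\dots,\infty\}$ be the least index $j$ with $L\eps<L\beta_j$.

\begin{lemma}\label{lem:flat}
Let $j\ge2$ be such that $\beta_j$ is not a spin class, $L\beta_j<L\tau$, and $\beta_{j-1}$ is tame. Let $m_1,\dots,m_j$ be minimal vectors whose images are independent and mutually orthogonal. Assume that the general vectors of two coordinate hyperplanes in their span are sharp. Then a general vector of the span is sharp, or else $j=j_0$ and it has class $\eps$.
\end{lemma}

\begin{proof}
Its degree lies between $L\beta_{j-1}$ and $L\beta_j$. The only class which can lie strictly in between is $\eps$. If the degree is $L\beta_{j-1}$, then the class is $\beta_{j-1}$. The linear map $\psi$ of Lemma \ref{lem:tame} is then the identity on both hyperplanes, hence on the span. This is absurd, since $m_1+\dots+m_j\notin Z_{\beta_{j-1}}$.
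\end{proof}

For isotropic subspaces $V\subset V'$, let $Y_j(V,V')$ be the closure of the set of sums of $j$ vectors $v\wedge v'$ with $v\in V$, $v'\in V'$. For $j\le\min(\dim V,\frac12\dim V')$, its general vector has length $j$. If $\beta_j$ satisfies the assumptions of Lemma \ref{lem:flat}, induction gives:
\begin{equation}\label{eq:alt}
\begin{minipage}{0.86\textwidth}
A general vector of $Y_j(V,V')$ is sharp, unless $j_0\le j$ and a general vector of $Y_{j_0}(V,V')$ has class $\eps$.
\end{minipage}
\end{equation}
We will exclude the second case by means of the bound $\dim Z_\eps=2n-3$, or by using Lemma \ref{lem:lin} when $\eps$ is tame.

\subsection{Semisimple contracted vectors}

Let $\beta$ be $\eps$ or a spin class. The $G$-orbits in $Z_\beta^0$ have codimension $1$. Let $\chi$ be the function $(\xi,\xi)$ on $Z_\beta^0$, except for the spin class with $r$ odd. In that case let $\chi$ be the value of $1/z$ at the point where $u_\xi$ meets $D_r$, a multiple of a square root of $(\xi,\xi)$. The top power of the Kirillov--Kostant form, multiplied by $d\chi$, is a regular form $\omega$ of top degree on the space of centered maps of class $\beta$. It does not vanish at semisimple vectors. Its weight $\kappa$ equals $n$ for $\eps$, and $\binom r2+2$ or $\binom r2+1$ for a spin class, according as $r$ is even or odd.

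\begin{lemma}\label{lem:ss}
Assume that $L\beta<L\tau$ and that $Z_\beta$ contains contracted vectors, none of them nilpotent. Then we may choose a contracted $\nu\in Z_\beta$ such that $T=T_\nu Z_\beta$ satisfies $N\cap T=N_1\cap T$, and $d=\dim T/(N\cap T)$ satisfies one of the following.
\begin{itemize}
\item[\rm(a)] A general vector of $T$ has class $\beta'$ with $L\beta'<L\beta$, and $d\le\dim Z_{\beta'}$. If $\beta'$ is tame, then $Z_{\beta'}$ contains a linear space of dimension $d$.
\item[\rm(b)] $d<\kappa$.
\end{itemize}
\end{lemma}

\begin{proof}
The contracted directions avoid the quadric $(\xi,\xi)=0$, so they are finite in number. Let $\nu$ be one of them. It defines a grading $\fg_{-1}\oplus\fg_0\oplus\fg_1$, and $T=\bC\nu\oplus\fg_{-1}\oplus\fg_1$. The spaces $\fg_{\pm1}$ are spanned by minimal vectors $m$, and for these $\langle\nu,m\rangle\subset Z_\beta$. By Lemma \ref{lem:newton}(1), $df_{zm}(\nu)=0$. So $A(\nu)m=0$ by Lemma \ref{lem:A} and \eqref{eq:imm}. Thus $A(\nu)=0$ and $\nu\in N_1$.

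For $\eta\in T$, the cone $Z_\beta$ contains vectors $\xi_s=s\nu+\eta+O(1/s)$, and $w_{\xi_s}\to w_\eta$ as $s\to\infty$. So the vectors of $T$ have degree $\le L\beta$. The above argument now shows that every contracted vector of $T$ lies in $N_1$. By Lemma \ref{lem:newton}(2), $f$ is quasi-finite on $T/(N_1\cap T)$. Since $T$ and $N_1$ are defined over $k_0$ and the origin is generic, we get $N\cap T=N_1\cap T$.

If a general $\eta\in T$ has degree $<L\beta$, then (a) holds by Lemma \ref{lem:tame}(2). Otherwise $w_\eta$ has class $\beta$, and $\xi_s$ is sharp for $s$ large. Let $\cH_0$ be the component of the special fiber of $\cH_x^\beta$ containing $w_\eta$. Then $\zeta$ is not integral along $\cH_0$, for otherwise $\xi_s=\bar\zeta(w_{\xi_s})$ would converge. So $\zeta=s\zeta_1$ with $|s|>1$, where $\zeta_1$ is regular along $\cH_0$ with non-zero reduction. By \eqref{eq:lead}, this reduction is a contracted vector at a general point; we rename it $\nu$.

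Measure $\zeta^*\omega$ against a local generator of the relative canonical sheaf of $\cH_x^\beta$. At a general $\cO$-point specializing to $\cH_0$, the differential of $\zeta$ maps the tangent lattice into $s\,T_{\zeta_1}Z_\beta(\cO)$. It also maps it into $\varpi^{-1}T_x\cX$, by differentiation at $z=0$. The inclusion of $T_{\zeta_1}Z_\beta(\cO)$ into $\varpi^{-1}T_x\cX$ reduces to $f_1|_T$, which has rank $d$. As $\omega$ has weight $\kappa$, we obtain $|\zeta^*\omega|\le|s|^{\kappa-d}$ along $\cH_0$.

On the other hand, $\xi\mapsto u_\xi(\varpi z)$ is a morphism $(Z_\beta)_\cO\to\cH^\beta_x$ near a general sharp vector $\xi$. It is not \'etale, since $\zeta$ is not integral. So $|\zeta^*\omega|>1$ at $u_\xi(\varpi z)$, and hence along $\cH_0$. This proves (b).
\end{proof}

\begin{corollary}\label{cor:eps}
If $n\ge14$ and $j_0\le3$, then $\eps$ is tame.
\end{corollary}

\begin{proof}
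The nilpotent vectors of $Z_\eps$ lie in $\Omega$, so they are not contracted. Suppose that Lemma \ref{lem:ss} yields $\nu=a\wedge b$. Then $T\cap\Omega$ contains the vectors $a\wedge v+b\wedge v'$, where $\langle v,v'\rangle$ is an isotropic plane orthogonal to $a$ and $b$. So $d\ge2n-7>n$. This excludes (b). In case (a), $\beta'$ is $\beta_1$ or $\beta_2$, and this contradicts Lemma \ref{lem:lin}.
\end{proof}

\subsection{Tameness of the classes $\beta_j$}

\begin{lemma}\label{lem:nilp}
If $n\ge14$ and $L\beta_k<L\tau$, then no nilpotent vector of $Z_{\beta_k}$ is contracted.
\end{lemma}

\begin{proof}
Let $\nu$ be a counterexample of minimal length, which we may take to be $k$. Then $k\ge3$, and $\beta_j$ is tame for $j<k$. The vector $\nu$ is a symplectic form on the dual of $U=\im\nu$. Choose a Lagrangian $V\subset U$, so that $\nu\in V\wedge U$. Choose an isotropic subspace $V'$ with $V\subset V'\subset U^\perp$, of even dimension $2j\le2k-2$.

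A general $\xi\in V\wedge V'=Y_j(V,V')$ has image $V'$, so $\nu\in[\fg,\xi]$. The plane $\langle\xi,\nu\rangle$ lies in $V\wedge(U+V')\subset Z_{\beta_k}$. By Lemma \ref{lem:newton}(1), $d\Phi_\xi(\nu)=0$. So $\xi$ is not sharp, by Lemma \ref{lem:tame}(1).

Taking $j=\lceil k/2\rceil$ in \eqref{eq:alt} gives $2j_0-1\le k$. Taking $j=k-1$ shows that a general vector of $Y_{j_0}(V,V')$ has class $\eps$, for all $V$ and all $V'$ of dimension $2k-2$. Let $\Sigma$ be the closure of the union of these varieties. The map $\Phi$ is finite on $\Sigma$, so $\dim\Sigma\le2n-3$. Below, $V_i$ denotes an $i$-dimensional subspace of a Lagrangian of $U$. The $V_3$ form a variety of dimension $6k-12$.

Assume that $j_0\ge4$, so that $k\ge7$ and $n\ge28$. Then $\Sigma$ contains the vectors $\sum_{a=1}^3v_a\wedge y_a$, where the $v_a$ form a basis of some $V_3$ and the $y_a$ span an isotropic subspace of $U^\perp$. These data depend on at least $(6k-12)+3(n-2k)-6$ parameters. For a given sum, $V_3$ depends on at most $6$ parameters, and then the $y_a$ depend on $6$. Thus $\dim\Sigma\ge3n-30>2n-3$, a contradiction.

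Assume that $j_0\le3$, so that $\eps$ is tame. Let $i=2j_0-1$. For each isotropic $y\in U^\perp\setminus V_i$, the space $\Lambda^2(V_i+\bC y)$ lies in $\Sigma$. Its general vector has class $\eps$, by Lemma \ref{lem:flat}. By Lemmas \ref{lem:tame}(2) and \ref{lem:lin}, the map $\psi$ embeds this space into $a\wedge W$, for a unique line $\bC a$.

For fixed $V_i$, the vector $y$ moves in a connected family and $\psi$ varies algebraically. The restriction of $\psi$ to $\Lambda^2V_i$ is constant, because $\Phi$ is finite on $Z_\eps$. So $\bC a$ does not depend on $y$. If two subspaces $V_i$ meet in a hyperplane, their sum is of the form $V_i+\bC y$ for both. So $\bC a$ does not depend on $V_i$ either. Therefore the union of the spaces $\Lambda^2(V_i+\bC y)$ has dimension $\le\dim(a\wedge W)=n-1$.

This union contains all the spaces $\Lambda^2(V_3+\bC y)$. Here $V_3$, $y$ and the vector depend on at least $(6k-12)+(n-2k-5)+6$ parameters. A general vector determines $V_3$ up to at most $3$ parameters, and determines it uniquely if $k=3$, since then $U^\perp/U$ contains isotropic vectors. So the union has dimension $\ge n+1$, a contradiction.
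\end{proof}

\begin{proposition}\label{prop:tame}
If $n\ge14$ and $L\beta_l<L\tau$, then $\beta_l$ is tame.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:nilp}, we may assume that $\beta_l$ is a spin class, so $n=2r$ and $l=\lfloor r/2\rfloor$. Suppose that it is not tame. If there are two such classes, take one of smallest degree. Let $\nu$, $T$ and $d$ be as in Lemma \ref{lem:ss}. If $U_\pm$ are the eigenspaces of $\nu$, then $T=\bC\nu\oplus\Lambda^2U_+\oplus\Lambda^2U_-$.

Let $r=7$. Then $d\le21$: this is clear in case (b), and in case (a) the class $\beta'$ is tame and $d\le14$ by Lemma \ref{lem:lin}. The cones of minimal vectors in $\Lambda^2U_+$ and $\Lambda^2U_-$ both have dimension $11$. So $m_+-m_-\in N_1$ for two distinct minimal vectors $m_\pm$. This contradicts the injectivity of $\Phi$ on $\hC$.

Let $r\ge8$. By Lemmas \ref{lem:ss} and \ref{lem:lin}, $d\le\binom r2+1$. For mutually orthogonal subspaces $V_\pm\subset U_\pm$ of dimensions $(a,b)$, set $V=V_+\oplus V_-$. Let $\Theta_{a,b}$ be the union of the spaces $T\cap(V\wedge V^\perp)$. It is a closed cone. If its dimension is at least $\binom r2+2$, then it contains a non-zero $\mu\in N_1$. We will then find an isotropic $V'$ of even dimension $\le2l-2$, such that $\mu\in V'\wedge V'^\perp$ and a general $\xi\in\Lambda^2V'$ is sharp. Since $\mu\in[\fg,\xi]$ and $d\Phi_\xi(\mu)=0$, this contradicts Lemma \ref{lem:tame}(1).

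We use the following remark. If $j_0\le3$ and $\dim V'\ge2j_0$, and if a general vector of $Y_{j_0}(V',V')$ has class $\eps$, then
\begin{equation}\label{eq:pf}
4\dim V'-10=\dim Y_2(V',V')\le n-1 .
\end{equation}
Indeed, the Pfaffian variety $Y_{j_0}(V',V')$ is normal, so $\psi$ is linear. This variety lies on no quadric, whereas $Z_\eps$ is defined by quadrics. So $\psi(\Lambda^2V')$ is a linear subspace of $Z_\eps$, and Lemma \ref{lem:lin} applies.

If $r\ge10$, take $a=b=j:=\lfloor(r+2)/5\rfloor$. As $3j\le r$, a general $\mu\in\Theta_{j,j}$ determines $V=\im\mu^2$. Hence $\dim\Theta_{j,j}=j(4r-6j-1)$. This is at least $\binom r2+2$: by concavity in $r$, it suffices to check $r=5j\pm2$. If $j<j_0$, take $V'=V$ and apply \eqref{eq:alt}. Otherwise, note that $\ker\mu$ contains an isotropic subspace of dimension $r-j$ containing $V$. Choose $V'\supset V$ in it, of the largest even dimension $d'$. One checks that $4d'-10\ge n$, and that $8d'-36>2n-3$ if $j\ge4$. The second case of \eqref{eq:alt} is excluded by \eqref{eq:pf} if $j_0\le3$, and by $\dim Y_4(V',V')=8d'-36$ if $j_0\ge4$.

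If $r=8$ or $9$, take $(a,b)=(2,1)$. Write
\[ \mu=v\wedge y+v_1\wedge y_1+v_2\wedge y_2,\qquad v,y\in U_-,\quad v_i,y_i\in U_+, \]
with $V=\langle v,v_1,v_2\rangle$ orthogonal to $y,y_1,y_2$. After changing the basis of $V_+$, we may assume that $y_2$ is orthogonal to $y$. The pairs $(V,\mu)$ depend on $6r-15$ parameters. For general $\mu$, the possible $V$ form a pencil, between $\im\mu^2=\langle v,v_1\rangle$ and $V+\bC y_2$. So $\dim\Theta_{2,1}=6r-16\ge\binom r2+2$. Choose a $7$-dimensional subspace $V''$ of $\bC v\oplus(U_+\cap v^\perp\cap y^\perp)$ containing $V+\bC y_2$. If $j_0\ge3$, take for $V'$ a $4$-dimensional subspace of $V''$ containing $V+\bC y_2$. If $j_0=2$, then \eqref{eq:pf} fails for $V''$, so $\Lambda^2V''$ contains a sharp vector of length $2$. Take for $V'$ a hyperplane of $V''$ containing $v$, $v_1$ and the image of this vector. In both cases $\mu\in V'\wedge V'^\perp$, and \eqref{eq:alt} applies.
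\end{proof}

\section{Proof of the main theorem}

We keep the assumption that $|\varpi|<1$. We first show that the limit of $u_\pm$ has class $\tau$, and then derive a contradiction.

\subsection{The class $\tau$ is preserved}

\begin{proposition}\label{prop:tau}
A general vector of $\Omega$ has class $\tau$.
\end{proposition}

\begin{proof}
Otherwise it has a class $\beta$ of level two with $L\beta<L\tau$. As $\Phi$ is finite on $\Omega$, we have $\dim Z_\beta\ge4n-14$. This forces $n\ge14$ and $\beta=\beta_l$ with $l\ge3$. By Proposition \ref{prop:tame} and Lemma \ref{lem:tame}(2), there is a linear map $\psi:\fg\to\fg$ with $\psi(\Omega)\subset Z_\beta$ and $f\circ\psi=f$ on $\Omega$.

\medskip\noindent
\emph{Step 1: $\psi$ preserves $f_1$ and $f_2$, and $\ker\psi\subset N_1$.}

The traceless part of $\psi(\eta)^2$ vanishes on $\Omega$, so it equals $(\eta,\eta)C$ for a constant $C$. Thus $\psi$ maps the quadric $(\eta,\eta)=0$ into the variety of elements with scalar square, which has codimension $>2$. So $\dim\ker\psi\ge2$, and this forces $C=0$. By Lemma \ref{lem:lin}, $\rk\psi\le\binom r2+1$.

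Similarly $f_1\psi=f_1$, and $f_2(\psi\eta,\psi\eta')=f_2(\eta,\eta')-(\eta,\eta')c$ for a constant vector $c$. For $\nu\in\ker\psi\subset N$, Lemma \ref{lem:A} gives $f_1(A(\nu)\eta)=(\nu,\eta)c$. Suppose that $c\ne0$. Then $A$ is injective on $\ker\psi$, and $A(\ker\psi)$ contains two independent elements $A',A''$. By Corollary \ref{cor:omega}, $A'\eta\wedge A''\eta$ vanishes on $\Omega$, so it equals $(\eta,\eta)$ times a constant bivector. This is impossible, as non-zero elements of $\tg$ have rank $>2$. So $c=0$. By Corollary \ref{cor:omega} again, $A(\nu)=0$. The same argument gives $\ker\psi^k\subset N_1$ for all $k$.

If $\beta$ is a spin class, then $\dim Z_\beta>\rk\psi$. So $Z_\beta$ contains a non-zero vector of $N_1$, contrary to Proposition \ref{prop:tame}. Thus $\beta$ is not a spin class.

\medskip\noindent
\emph{Step 2: $(\psi-1)\fg\subset N_1$.}

By Step 1 and Fitting's lemma, there is a linear map $\psi'$ with $\psi\psi'\equiv1$ modulo $N_1$. Then $f_1\psi'=f_1$ and $f_2(\psi\eta,\eta')=f_2(\eta,\psi'\eta')$. Define linear maps $\delta^\pm:\fg\to\tg$ by $\delta^\pm=A\circ(\psi-1)\pm A\circ(\psi'-1)$. By Lemma \ref{lem:A},
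\begin{equation}\label{eq:delta}
\delta^\pm(\eta)\eta'\mp\delta^\pm(\eta')\eta\in N\qquad\text{for all }\eta,\eta'\in\fg .
\end{equation}
It suffices to show that $\delta^\pm=0$.

By \eqref{eq:delta} and Corollary \ref{cor:omega}, $\delta^-(\eta)\eta$ vanishes on $\Omega$. So it equals $(\eta,\eta)$ times a constant vector. Polarizing, we see that $\delta^-(m)$ maps $m^\perp=\bigoplus_{i\ge-1}\fg(i)$ into $T_m$, for every $m\in\hC$. Applying its graded components to $\fl$, $h$ and $\fg(-1)$ gives $\delta^-(m)\in\bC\ad m$. So $\delta^-$ is a constant multiple of $\ad$. Its rank is at most $\dim N<\dim\fg$, whence $\delta^-=0$.

Now let $\eta\in P_m$ be general. The vector $\delta^+(m)\eta-\delta^+(\eta)m$ lies in $T_\eta\Omega+T_m=T_\eta\Omega$ and in $N$. So
\begin{equation}\label{eq:sym}
\delta^+(m)\eta=\delta^+(\eta)m\qquad\text{for all }m\in\hC,\ \eta\in P_m .
\end{equation}
In particular $\delta^+(m)P_m\subset T_m$. This forces the components of $\delta^+(m)$ of negative degree to vanish. So $\delta^+(m)m=\lambda(m)m$, where $\lambda$ is a linear form.

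For $b\in\fg$, the map $\delta_b:\eta\mapsto\ad[b,\eta]$ also satisfies \eqref{eq:sym}, and $\delta_b(m)m$ is a fixed non-zero multiple of $(b,m)m$. Choose $b$ such that $\delta=\delta^+-\delta_b$ satisfies $\delta(m)m=0$ on $\hC$. Differentiation gives $\delta(m)\eta+\delta(\eta)m=0$ for $\eta\in P_m$. Together with \eqref{eq:sym}, this yields $\delta(m)P_m=0$, and hence $\delta(m)\in\bC\ad m$. So $\delta^+=\delta_b+t\ad$ for some $t\in\bC$. Now \eqref{eq:delta} reads $(\ad b+2t)[\eta,\eta']\in N$. By Corollary \ref{cor:omega}, $b=0$ and $t=0$.

\medskip\noindent
\emph{Step 3: conclusion.}

Let $m\in\hC$ be general, with image $U$, and let $\xi=\psi(m)\in Z_{\beta_l}$. Then $\xi\ne m$, and $\xi-m\in N_1$ by Step 2. Choose an isotropic subspace $U'\supset\im\xi$ of dimension $2l$. Choose $U_1\subset U'\cap U^\perp$ of dimension $2l-2$ with $U_1\cap U=0$. For $\eta\in\Lambda^2U_1$, the vectors $m+\eta$ and $\xi+\eta$ are distinct, lie in $Z_{\beta_l}$, and have the same image under $\Phi$. By Lemma \ref{lem:tame}(1), $m+\eta$ is never sharp of length $l$.

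Apply Lemma \ref{lem:flat} inductively to the spans of $m$ and of minimal vectors of $\Lambda^2U_1$. We find that $j_0\le l$, and that $m+\eta$ has class $\eps$ for general $\eta\in\Lambda^2U_1$ of length $j_0-1$. Let $\Sigma$ be the closure of the set of vectors of class $\eps$ in $Z_{\beta_l}$. Then $\dim\Sigma\le2n-3$. But for general $m$, the cone $\Sigma$ contains $m+m'$ for all minimal $m'\in\Lambda^2U_1$. These $m'$ form a cone of dimension $\ge5$, and $\Lambda^2U_1\cap T_m=0$. Considering the normal cone of $\Sigma$ along $\hC$, we get $\dim\Sigma\ge(2n-6)+5$, a contradiction.
\end{proof}

\subsection{Two curves with the same limit}

After conjugating $u_\pm$ by a general element of $G$, Proposition \ref{prop:tau} shows that $u_+(\varpi z)$ and $u_-(\varpi z)$ reduce to the same curve $w$, of class $\tau$. We have $D\cdot\tau=2$ and $D_1\cdot\tau=D_3\cdot\tau=1$. Let $\cH$ be the scheme of maps of class $\tau$ sending $0$ to $x$ and $\infty$ to the closure of $D_1$. It is smooth over $\cO$. So $u_+$ and $u_-$ lie in the same component $M$ of the corresponding space of maps to $X$. The involution $\iota u(z)=u(-z)^{-1}$ exchanges them, and hence acts on $M$.

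A general $u\in M$ has type $(1,0,\dots,0)$ at $\infty$ and type $(1,1,1,0,\dots,0)$ at another point $1/c$. It lifts to $\SO(W)$, where it can be written
\[ u(z)=1+z\xi+\frac{z^2B}{1-cz}. \]
Moreover $\rk(B-c\xi)\le1$, and the $5\times5$ minors of $u$, multiplied by $(1-cz)^3$, are polynomials of degree $\le4$. The functions $(c,\xi,B)$ are regular and injective on $M$, of weights $(1,1,2)$ under rescaling of $z$. Let $\overline M$ be the closure of their image. The involution $\iota$ extends to $\overline M$; it fixes $\xi$ and changes the sign of $c$.

\begin{lemma}\label{lem:M}
Let $(c,\xi,B)\in\overline M$. If $c=0$, then $\xi\in\Omega$. If $\xi=0$, then $c=0$ and $B=0$.
\end{lemma}

\begin{proof}
Let $c=0$. Orthogonality of $u$ gives $\xi^2=B+B^T$, $\xi B=B^T\xi$ and $\xi B^T=B\xi$. As $\rk B\le1$, this implies $\xi B=\xi B^T=0$, and so $\xi^3=0$. If $\rk\xi\ge6$, then some $5\times5$ minor of $u$ has degree $\ge5$. Thus $\xi\in\Omega$.

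Let $\xi=0$. Then $B$ is skew of rank $\le1$, so $B=0$ and $u$ is constant. If $c\ne0$, nearby points of $M$ send the circle $|z|=2/|c|$ to a contractible loop. But this loop represents the non-trivial element of $\pi_1(\SO(W))$, since the type at $\infty$ is not in the coroot lattice.
\end{proof}

\begin{theorem}\label{thm:end}
Every specialization of $X$ is isomorphic to $X$. Hence $X$ is rigid.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:large}, it suffices to derive a contradiction from $|\varpi|<1$. Let $\bP=\overline M\sqcup\bP(\overline M)$ be the weighted projective completion of the cone $\overline M$. Let $Y\subset\bP(\overline M)$ be the closed subset where $w_\xi$ is constant. By Lemma \ref{lem:M} and Corollary \ref{cor:omega}, $Y$ does not meet the ample divisor $c=0$. So $Y$ is finite. Moreover $\iota$ has no fixed point in $Y$, since $c$ and $\xi$ are both non-zero there.

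Let $\cH'\subset\cH$ be the open subscheme with generic fiber $M_K$, whose special fiber $\cH'_0$ is the component containing $w$. Let $p:\Gamma\to\cH'$ be the normalized graph of the rational map $\cH'\dashrightarrow\bP_\cO$ given by $u(\varpi z)\mapsto u$. It is projective and birational. The pull-back to $\Gamma$ of a multiple of the divisor at infinity is an effective Cartier divisor $E$, which is $p$-ample and supported on the special fiber. As in \eqref{eq:lead}, $E$ maps into $Y$. So $E$ is a disjoint union of $p$-nef divisors $E_y$, for $y\in Y$. By the negativity lemma \cite[Lemma 3.39]{KM}, each non-zero $E_y$ contains the strict transform of $\cH'_0$. Hence the image of $E$ in $Y$ has at most one point.

Let $F$ be the set of $u\in M$ whose tangent vector $\xi$ satisfies $w_\xi=w$. It is stable under $\iota$ and contains $u_\pm$. For $u\in F$, the map $u(\varpi z)$ is an $\cO$-point of $\cH'$ reducing to $w$. So the closure of $F$ in $\bP$ lies in the image of $p^{-1}(w)$. If $\dim F>0$, this closure meets $\bP(\overline M)$ in a non-empty $\iota$-stable subset of the image of $E$. Then $\iota$ fixes a point of $Y$, which is impossible.

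So $F$ is finite. The birational map $M_\cO\dashrightarrow\cH'$ is then a quasi-finite morphism near the points $u_+$ and $u_-$ of the special fiber. By Zariski's main theorem, it is an open immersion there. But it sends both points to $w$, a contradiction.

The last assertion follows from the vanishing of $H^1(X,T_X)$.
\end{proof}

\end{document}
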